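\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,listings,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newcommand{\myparagraph}[1]{\vspace{.05in}\noindent{\bf #1.}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Parallel Batch-Dynamic Maximal Independent Set\\ via Residual Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that a maximal independent set (MIS) can be maintained
efficiently in the parallel batch-dynamic setting. Blelloch, Brady, Dhulipala,
Fineman and Lo recently showed that a batch of $b$ edge updates can be handled
in $O(b\log^2 n\log\Delta)$ expected work and $O(\log^5 n)$ depth with high
probability (whp), against an oblivious adversary. We maintain the same set,
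the greedy MIS of a random vertex order, in $O(b\log^2 n)$ expected work and
$O(\log^4 n)$ depth whp.

The proof rests on one inequality: a random greedy step does not increase the
expected number of edges on which two graphs differ. We store the residual
graph at $O(\log^2 n)$ points of the greedy process and repair these graphs in
order. By the inequality, each needs at most $b$ edge changes in expectation.
A count of paths shows that each repair takes linear expected work and few
rounds. Neither influence sets nor a bound on the dependence depth of greedy
MIS is needed.
\end{abstract}

\section{Introduction}

A set of vertices is a maximal independent set (MIS) if it spans no edge and
every other vertex has a neighbor in it. The greedy algorithm finds one by
scanning the vertices in an order $\pi$ and taking each vertex that has no
neighbor already taken. Its output is the lexicographically first MIS (LFMIS).
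When $\pi$ is uniformly random we call it the R-LFMIS.

In the parallel static setting, Luby~\cite{Luby} and Alon, Babai and
Itai~\cite{ABI} gave simple MIS algorithms of polylogarithmic depth. Blelloch,
Fineman and Shun~\cite{BFS} proved that the R-LFMIS itself can be found in
$O(\log^2 n)$ parallel rounds whp, and Fischer and Noever~\cite{FN} lowered
this dependence depth to $O(\log n)$.

In the sequential dynamic setting, Censor-Hillel, Haramaty and Karnin
(CHK)~\cite{CHK} proved that one edge update changes at most one vertex of the
R-LFMIS in expectation. They did so by bounding an \emph{influence set}, which
contains every vertex that changes. Chechik and Zhang~\cite{CZ} and Behnezhad
et al.~\cite{BDHSS} built on this to reach $O(\log^4 n)$ expected update time.

In the parallel batch-dynamic setting, many updates arrive together and are
processed in parallel. The only earlier efficient MIS algorithm we know here
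is due to Blelloch, Brady, Dhulipala, Fineman and Lo (BBDFL)~\cite{BBDFL}. For
$b$ updates to a graph with $n$ vertices and maximum degree $\Delta$, it takes
$O(b\log^2 n\log\Delta)\subseteq O(b\log^3 n)$ expected work and $O(\log^5 n)$
depth whp. We give a simpler proof of their theorem, which also improves both
bounds.

\begin{theorem*}[Informal]
Against an oblivious adversary, the R-LFMIS can be maintained so that every
batch of $b$ edge insertions and deletions takes $O(b\log^2 n)$ expected work
and $O(\log^4 n)$ depth whp.
\end{theorem*}

The bounds are not amortized, and the maintained set depends only on $\pi$ and
the current graph. The case $b=1$ gives a sequential algorithm with
$O(\log^2 n)$ expected update time. We prove every fact about MIS that we use;
the only imported results are general-purpose parallel primitives.

Several ingredients come from earlier work. Chechik and Zhang~\cite{CZ}
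maintain nested residual graphs, one for each doubling of the position in
$\pi$. Cutting $\pi$ into short intervals, the degree bound of
Lemma~\ref{lem:degree}, and the counting of increasing paths within an
interval go back to~\cite{BFS}; see also Nguyen and Onak~\cite{NO}. BBDFL use
such intervals dynamically and call them shells. In Lemma~\ref{lem:step}, the
chance that a discrepancy spreads is offset by the chance that it disappears.
A cancellation of this kind drives the influence analysis of BBDFL. It also
drives the potential-function analysis of query paths by Dalirrooyfard,
Makarychev and Mitrovi\'c~\cite{DMM24,DMM26}, which reproves a theorem of
Yoshida, Yamamoto and Ito~\cite{YYI}. The reduction to one differing edge is
the path coupling of Bubley and Dyer~\cite{BD}. Our contribution is to apply
the cancellation to the \emph{edge sets of the actual residual graphs}, and to
give an algorithm whose cost is proportional to that quantity.

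\section{Technical Overview}

We first recall the obstacles that shape the proof of BBDFL, and then explain
how we avoid them.

\myparagraph{Challenge: Influence sets do not compose}
A batch can influence a vertex that none of its updates influences alone.
BBDFL therefore define a new greedy process with undecided vertices and edges,
bound its output, and prove that it covers the true changes.

\myparagraph{Challenge: Early vertices are expensive}
Their algorithm explores two hops from an influenced vertex. At position $i$
this can cost about $(n\log n/i)^2$, so they need a second, finer analysis of
the positions at which influence occurs.

\myparagraph{Challenge: Parallel repair makes temporary mistakes}
A vertex may flip several times before it settles. BBDFL limit the repeated
work with $O(\log^3 n)$ shells. They bound the number of rounds by relating
settling times to the paths studied by Fischer and Noever.

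\subsection{Our approach}

Our proof has three steps.

(1) We measure change by the number of edges on which the old and new residual
graphs differ. This is a metric, so it suffices to study one differing edge
and one greedy step. The outcome is that the expected distance is at most $b$
at every point of the process (Section~\ref{sec:stability}).

(2) We cut $\pi$ into $O(\log^2 n)$ shells and store the residual graph at the
start of each. A shell receives the changes to its graph, repairs its part of
the greedy process, and passes on the \emph{exact} changes to the next graph.
Temporary mistakes thus never leave a shell (Section~\ref{sec:algorithm}).

(3) The shells are so short that a vertex has $O(1)$ residual neighbors in the
shell in expectation. We can then afford to follow every increasing path out
of a changed edge. One count of these paths shows that a shell does expected
work linear in its input and finishes in $O(\log n)$ rounds whp
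(Section~\ref{sec:efficiency}).

Step (3) alone would allow the batch to grow by a constant factor in every
shell. Step (1) rules this out, so each shell costs $O(b)$ in expectation.

\section{Preliminaries}

\myparagraph{Parallel model}
Like~\cite{BBDFL}, we use binary fork-join with test-and-set~\cite{BFGS}, and
one of any set of concurrent writes to a cell succeeds. Work counts all
instructions, and depth is the length of a longest dependent chain. A bound
$O(f(n))$ holds whp if, for every constant $c\ge1$ and all large $n$, the
bound $O(cf(n))$ holds with probability at least $1-n^{-c}$.

\myparagraph{Parallel primitives}
Each of the following operations on $N\le n^{O(1)}$ items has depth
$O(\log n)$ whp.
\begin{itemize}
\item Reducing, filtering and flattening arrays take $O(N)$ work. So does
removing duplicates from an array of vertices or edge records: each entry
writes its index into the object it names, and we keep the entries whose
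write succeeded.
\item Grouping by key (semisorting) and generating a random permutation take
$O(N)$ expected work~\cite{BFGS}.\footnote{The depth bound in~\cite{BFGS} is
$O(a\log N)$ with probability $1-N^{-a}$, for every $a\ge1$. For small $N$,
take $a=c\log n/\log N$.} A batch of searches, insertions or deletions in a
balanced tree of polynomial size takes $O(N\log n)$ expected work~\cite{BFGS}.
\item A \emph{bag} is an unordered collection. Inserting $N$ items, deleting
$N$ items given pointers to them, and listing a bag of $N$ items each take
$O(N)$ work~\cite{bags}.
\end{itemize}

\myparagraph{Batch-dynamic model}
The vertex set $V$ is fixed, with $n=|V|\ge3$, and we identify a graph with
its edge set. The graph starts empty; any other initial graph can be supplied
as the first batch. A batch $B$ of $b\ge1$ insertions and deletions turns $G$
into $G'=G\sd B$. After each batch, every vertex must know whether it is in
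the MIS, and the MIS must be available as a bag. The adversary is oblivious,
so $G$ and $G'$ are fixed independently of our random choices.

\myparagraph{Residual graphs and the LFMIS}
Let $\pi(1),\dots,\pi(n)$ be a uniformly random order of $V$, chosen once.
Write $u<_\pi v$ if $u$ comes first, and let
$U_i=\{\pi(i+1),\dots,\pi(n)\}$. For a graph $H$ and a vertex set $K$, let
$H-K$ consist of the edges of $H$ with no endpoint in $K$. The \emph{greedy
step} at $u$ \emph{eliminates} the neighbors $N_H(u)$ and leaves the graph
\[ H^u = H-N_H(u). \]
The \emph{residual graphs} of $G$ are $G_0=G$ and $G_i=(G_{i-1})^{\pi(i)}$.
Define $G'_i$ from $G'$ in the same way, with the same $\pi$.

Step $i$ isolates $\pi(i)$ and every vertex it eliminates. Hence all edges of
$G_i$ lie inside $U_i$, and the step at an eliminated vertex does nothing.
Also, $G_i$ depends only on the prefix $\pi(1),\dots,\pi(i)$. Given that
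prefix, the order of $U_i$ is uniform.

\begin{lemma}\label{lem:rule}
Let $0\le i<j\le n$, and let $K$ be the set of vertices eliminated in steps
$i+1,\dots,j$. Call $u$ a \emph{parent} of $v$ if $uv\in G_i$,
$u\in\{\pi(i+1),\dots,\pi(j)\}$ and $u<_\pi v$. Then $G_j=G_i-K$, and $K$ is
the only set such that every $v\in V$ satisfies
\begin{equation}\label{eq:rule}
 v\in K \iff v \text{ has a parent outside } K.
\end{equation}
\end{lemma}

\begin{proof}
The identity $G_j=G_i-K$ is immediate. Suppose that step $t\in(i,j]$, at
$u=\pi(t)$, eliminates $v$. Then $uv\in G_{t-1}$, so $v$ comes after $u$ and
$u$ is a parent of $v$. The vertex $u$ has an edge in $G_{t-1}$, is not
eliminated by its own step, and is isolated afterwards. So $u\notin K$.

Conversely, let $u=\pi(t)\notin K$ be a parent of $v$. Either $v$ is
eliminated in steps $i+1,\dots,t-1$, or $uv\in G_{t-1}$ and step $t$
eliminates $v$. Uniqueness follows by induction along $\pi$, since parents
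come earlier.
\end{proof}

For $i=0$ and $j=n$, rule~\eqref{eq:rule} is the rule of the greedy algorithm.
So the LFMIS, denoted $M(G)$, is the set of vertices that are never
eliminated.

\section{Stability Analysis of MIS}\label{sec:stability}

\begin{lemma}\label{lem:step}
If all edges of the graphs $F$ and $H$ lie inside a vertex set $U$, then
\[ \sum_{u\in U}|F^u\sd H^u|\le(|U|-2)\,|F\sd H|. \]
\end{lemma}

\begin{proof}
We can pass from $H$ to $F$ by changing one edge at a time. By the triangle
inequality and symmetry, it suffices to treat $F=H\cup\{xy\}$ with
$xy\notin H$. Let $P=N_H(x)$ and $Q=N_H(y)$. Neither set contains $x$ or $y$.
\begin{itemize}
\item If $u\notin\{x,y\}$, the step eliminates the same vertices in both
graphs, so the results can differ only in $xy$. That edge is removed exactly
when $u\in P\cup Q$. These choices contribute $|U|-2-|P\cup Q|$ in total.
\item If $u=x$, then $H^x=H-P$ and $F^x=H-(P\cup\{y\})$. These differ in the
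edges from $y$ to $Q\setminus P$, which contributes $|Q\setminus P|$.
\item If $u=y$, the contribution is likewise $|P\setminus Q|$.
\end{itemize}
The sum is $|U|-2-|P\cap Q|$.
\end{proof}

\begin{lemma}\label{lem:stable}
For $0\le i<n$,
\[ \E|G_i\sd G'_i|\le b\,\frac{(n-i)(n-i-1)}{n(n-1)}\le b. \]
\end{lemma}

\begin{proof}
Given the first $t<n-1$ vertices, $G_t$ and $G'_t$ lie inside $U_t$, and
$\pi(t+1)$ is uniform in $U_t$. Lemma~\ref{lem:step} gives
\[ \E|G_{t+1}\sd G'_{t+1}|\le\frac{n-t-2}{n-t}\,\E|G_t\sd G'_t|. \]
Multiply these bounds, starting from $|G_0\sd G'_0|=b$.
\end{proof}

\subsection{Connecting stability to recourse}

The main theorem uses only the bound $b$ in Lemma~\ref{lem:stable}. The
sharper bound also recovers the recourse bound of CHK and BBDFL.

\begin{corollary}
$\E|M(G)\sd M(G')|\le b$.
\end{corollary}

\begin{proof}
A vertex $v\in M(G)\sd M(G')$ is eliminated in exactly one run, say at step
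$t+1$. Then $v$ is a neighbor of $\pi(t+1)$ in $G_t\sd G'_t$. The expected
number of such neighbors is
$2\,\E|G_t\sd G'_t|/(n-t)\le 2b(n-t-1)/(n(n-1))$. Summing over $0\le t<n$
gives $b$.
\end{proof}

\section{Algorithm}\label{sec:algorithm}

Fix positions $0=i_0<i_1<\dots<i_L=n$, which divide $\pi$ into $L$
\emph{shells}. The algorithm is correct for any choice of positions; we choose
them in Section~\ref{sec:shells}. Table~\ref{tab:notation} defines the objects
attached to shell $k$.

\begin{table}[ht]
\centering
\begin{tabular}{c|l}
Symbol & Meaning\\ \hline
$S_k$ & the shell $\{\pi(i_k+1),\dots,\pi(i_{k+1})\}$\\
$H_k$ & stored graph, equal to $G_{i_k}$ between batches\\
$K_k$ & stored set, equal between batches to the vertices eliminated by the
        steps of $S_k$\\
$B_k$ & $G_{i_k}\sd G'_{i_k}$\\
parent of $v$ & a vertex $u\in S_k$ with $uv\in H_k$ and $u<_\pi v$
\end{tabular}
\caption{Notation for shell $k$. The last graph $H_L$ is always empty.}
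\label{tab:notation}
\end{table}

\subsection{Data Structures}

Each vertex stores its position in $\pi$. For each $k$, it also stores a bag
of its edges in $H_k$ and a bit for membership in $K_k$. It keeps a count of
its set bits, and by Lemma~\ref{lem:rule} it is in the MIS exactly when this
count is zero.

Each edge has one record with $L$ slots. Slot $k$ points to the edge's two bag
entries if the edge is in $H_k$, and is null otherwise. All lists of edges
hold records, so membership in $H_k$ or $K_k$ is tested in constant time. One
balanced tree maps vertex pairs to records, and is used only to translate the
input batch.

The $O(L)$ words of an edge are allocated when it is inserted, and freed at
the end of the batch that deletes it. The $O(L)$ words of a vertex are
allocated when it first receives an edge. Initialization therefore takes
$O(n)$ expected work.

\subsection{Algorithm}

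Figure~\ref{fig:update} gives the update procedure. We call an iteration of
the while loop a \emph{round}. The set $X$ holds the vertices that might
violate~\eqref{eq:rule}, and the list $C$ collects the edges whose membership
in the next graph might change.

\begin{figure}[ht]
\begin{lstlisting}[numbers=left,xleftmargin=3em,mathescape=true,
  basicstyle=\small\sffamily,columns=flexible,
  keywordstyle=\bfseries,morekeywords={for,parfor,while}]
for $k=0,\dots,L-1$ :
  $H_k \gets H_k \sd B$
  $X \gets \{v \mid uv\in B \text{ for some } u\in S_k \text{ with } u<_\pi v\}$
  $C \gets B$
  while $X\neq\emptyset$ :
    parfor $v\in X$ : put $v$ in $K_k$ iff $v$ has a parent outside $K_k$
    append to $C$ the edges of $H_k$ that touch $X$
    $X \gets \{w \mid w \text{ has a parent in } X\}$
  $B \gets \{e\in C \mid e \text{ is in exactly one of } H_k-K_k \text{ and } H_{k+1}\}$
\end{lstlisting}
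\caption{Processing a batch $B$. Line 6 evaluates all its conditions before it
writes any bit. Lines 3, 8 and 9 remove duplicates.}
\label{fig:update}
\end{figure}

After the last shell, we read the count of each vertex that ever appeared in
$X$, and update the bag holding the MIS accordingly.

\subsection{Correctness}

\begin{lemma}\label{lem:correct}
Iteration $k$ starts with $B=B_k$, runs for at most $n$ rounds, and leaves
$H_k$ and $K_k$ correct for $G'$. Hence the algorithm maintains the R-LFMIS.
\end{lemma}

\begin{proof}
We use induction on $k$; the input batch is $B_0$. Given $B=B_k$, line 2 sets
$H_k=G'_{i_k}$.

We claim that, whenever line 5 is reached, every vertex outside $X$
satisfies~\eqref{eq:rule} with $K=K_k$. This holds at first, because line 3
includes every vertex that gained or lost a parent. After a round, a vertex
outside the new $X$ has no parent in the old $X$, so the right side of its
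rule has not changed. Either line 6 has just set its bit to that value, or the
bit already had that value. This proves the claim.

The earliest vertex of $X$ moves strictly later in each round, so $X$ is empty
after at most $n$ rounds. Then $K_k$ is correct by Lemma~\ref{lem:rule}, and
$H_k-K_k=G'_{i_{k+1}}$. Meanwhile $H_{k+1}$ still equals $G_{i_{k+1}}$. So
line 9 computes $B_{k+1}$, provided that $B_{k+1}\subseteq C$.

Line 4 puts $B_k$ in $C$. An edge of $B_{k+1}\setminus B_k$ belongs to both
the old and the new $H_k$, so one of its endpoints entered or left $K_k$. That
endpoint was in $X$ in some round, and line 7 put the edge in $C$.
\end{proof}

\section{Efficiency}\label{sec:efficiency}

Consider iteration $k$. Let $R$ be its number of rounds, and let $X_r$ be the
set $X$ at the start of round $r$, with $X_r=\emptyset$ for $r>R$.

Line 2 groups $B$ by endpoint and updates the bags in parallel. A round lists
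the bags of the vertices in $X$ and applies a constant number of array
primitives. We keep $C$ as a list of arrays and flatten it only in line 9.
Thus, for any fixed $\pi$, the iteration has depth $O((1+R)\log n)$ whp and
expected work
\begin{equation}\label{eq:cost}
 O\Bigl(1+|B_k|+\sum_{r\ge1}\sum_{v\in X_r}\bigl(1+\deg_{H_k}(v)\bigr)\Bigr),
 \qquad\text{where } H_k=G'_{i_k}.
\end{equation}
Since $R\le n$, this is always $O(n^3)$.

\subsection{Shells}\label{sec:shells}

The shell that follows position $i<n$ has size
\[ s(i)=1+\Bigl\lfloor\frac{i(n-i)}{n\ln n}\Bigr\rfloor, \]
that is, $i_{k+1}=i_k+s(i_k)$. As $\ln n>1$, we have $s(i)\le n-i$, so the
last shell ends exactly at $n$.

\begin{lemma}\label{lem:count}
There are $L=O(\log^2 n)$ shells.
\end{lemma}

\begin{proof}
We have $i_1=1$ and $s(i)\ge\min(i,n-i)/(2\ln n)$. While $i\le n/2$, each
shell multiplies $i$ by at least $1+1/(2\ln n)$. After that, each shell
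multiplies $n-i$ by at most $1-1/(2\ln n)$.
\end{proof}

Now fix a shell $k$ and a constant $c\ge1$, which is used only in the
analysis. Put
\[ i=i_k,\qquad p=\frac{s(i)}{n-i},\qquad
   d=\min\Bigl(n-i,\ \frac{cn\ln n}{i}\Bigr), \]
with $d=n$ if $i=0$. Then $d\ge1$, and the shell size was chosen so that
\begin{equation}\label{eq:pd}
 pd\le\frac{d}{n-i}+\frac{di}{n\ln n}\le 1+c.
\end{equation}
Call the prefix $\pi(1),\dots,\pi(i)$ \emph{good} if $G'_i$ has maximum degree
at most $d$.

\begin{lemma}[\cite{BFS}]\label{lem:degree}
The prefix is good with probability at least $1-n^{1-c}$.
\end{lemma}

\begin{proof}
If $d=n-i$, the prefix is always good. Otherwise fix a vertex $v$. As long as
$v$ has more than $d$ residual neighbors, the next vertex of $\pi$ is one of
them with conditional probability at least $d/n$, and $v$ then becomes
isolated. Degrees never rise, so
$\Pr[\deg_{G'_i}(v)>d]\le(1-d/n)^i\le n^{-c}$. Take a union bound over $v$.
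\end{proof}

The next lemma gives both the depth and the work.

\begin{lemma}\label{lem:paths}
Conditioned on any good prefix, for every $r\ge1$,
\[ \E|X_r|\le\frac{2|B_k|}{d}\cdot\frac{(1+c)^r}{r!}. \]
\end{lemma}

\begin{proof}
The prefix determines $B_k$ and $G'_i$, whose edges all lie inside $U_i$.
Tracing lines 8 and 3 backwards, each $v\in X_r$ ends a sequence
$u_0,u_1,\dots,u_r=v$ such that
\begin{enumerate}
\item[(a)] $u_0u_1\in B_k$, and $u_ju_{j+1}\in G'_i$ for $1\le j<r$;
\item[(b)] $u_0<_\pi\dots<_\pi u_{r-1}$, and these $r$ vertices lie in $S_k$.
\end{enumerate}
Condition (a) depends only on the prefix, and at most $2|B_k|d^{r-1}$
sequences satisfy it. Fix one. If $u_0,\dots,u_{r-1}$ are not distinct, then
(b) fails. If they are distinct, then (b) has probability
\[ \frac{\binom{s(i)}{r}}{(n-i)(n-i-1)\cdots(n-i-r+1)}\le\frac{p^r}{r!}, \]
because the order of $U_i$ is uniform. Multiply the two bounds and
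apply~\eqref{eq:pd}.
\end{proof}

\subsection{Depth}

\begin{lemma}\label{lem:depth}
Iteration $k$ has depth $O(\log^2 n)$ whp.
\end{lemma}

\begin{proof}
Let $r=\lceil\ln n\rceil$. By Lemmas~\ref{lem:degree} and~\ref{lem:paths},
Markov's inequality, and $2|B_k|/d\le n^2$,
\[ \Pr[R\ge r]=\Pr[X_r\ne\emptyset]
   \le n^{1-c}+n^2\Bigl(\frac{e(1+c)}{r}\Bigr)^r=n^{1-c}+n^{-\omega(1)}. \]
Since $c$ is arbitrary, $R<r$ whp.
\end{proof}

\subsection{Work}

\begin{lemma}\label{lem:work}
Iteration $k$ takes $O(b)$ expected work.
\end{lemma}

\begin{proof}
Take $c=4$. Given a good prefix, each vertex in~\eqref{eq:cost} contributes at
most $1+d\le2d$, and Lemma~\ref{lem:paths} gives
$d\sum_r\E|X_r|\le2e^5|B_k|$. So the conditional expected work is
$O(1+|B_k|)$. The other prefixes have total probability at most $n^{-3}$ and
cost $O(n^3)$. Averaging over prefixes gives $O(1+\E|B_k|)$, which is $O(b)$
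by Lemma~\ref{lem:stable}.
\end{proof}

\begin{theorem}\label{thm:main}
After $O(n)$ expected work of initialization, the algorithm maintains the
R-LFMIS against an oblivious adversary. Each batch of $b$ edge insertions and
deletions takes $O(b\log^2 n)$ expected work and $O(\log^4 n)$ depth whp.
\end{theorem}

\begin{proof}
Correctness is Lemma~\ref{lem:correct}. The tree operations and allocations
take $O(b\log n+bL)$ expected work. The final update of the MIS bag takes work
linear in the total size of the sets $X_r$, which~\eqref{eq:cost} already
counts. These steps have depth $O(L\log n)$ whp. By Lemmas~\ref{lem:work}
and~\ref{lem:depth} and a union bound, the $L$ iterations take $O(bL)$
expected work and $O(L\log^2 n)$ depth whp. Finally, $L=O(\log^2 n)$ by
Lemma~\ref{lem:count}.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} implies the main theorem of BBDFL, and saves a factor
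of $\log\Delta$ in work and $\log n$ in depth. The price is space. With $m$
edges we use $O((n+m)\log^2 n)$ words, whereas BBDFL store each edge only a
constant number of times. They also give a second tradeoff, with $O(\log^2 n)$
depth and $O(b\log^3 n\log\Delta)$ work, which we do not reprove.

Our work bound is the batch size times the number of shells, and
Lemma~\ref{lem:stable} holds for any choice of shells. If a shell that doubles
the position in $\pi$ could be repaired in linear expected work, the total
would drop to $O(b\log n)$. We leave this open.

\end{document}
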